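\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{co}[tm]{Corollary}
\newtheorem{pr}[tm]{Proposition}
\theoremstyle{remark}
\newtheorem{re}[tm]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ve}{\varepsilon}
\newcommand{\var}{\text{-}\mathrm{var}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof of Laplace approximation for RDE]{A short proof of the Laplace approximation for rough differential equations driven by fractional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Inahama's Laplace-type expansion for a rough differential equation driven by a small multiple of fractional Brownian motion with Hurst parameter $1/4<H<1/2$. The expansion is obtained to any order and under the original assumptions. After the Cameron--Martin shift, we bound the exponent by its supremum over all noise levels. One application of Borell's inequality shows that this bound is exponentially integrable, and Taylor's formula in one real variable does the rest.
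\end{abstract}

\maketitle

\section{Introduction}

In Lyons' rough path theory \cite{ly,lq,fvbook}, the solution of a differential equation is a continuous function of the driving path together with its first few iterated integrals. Coutin and Qian \cite{cq} constructed these integrals for $d$-dimensional fractional Brownian motion (fBM) with Hurst parameter $H>1/4$. The resulting random rough path $W^H$ is called the fractional Brownian rough path. Questions about equations driven by fBM thus become questions about continuous functions of $W^H$.

Let $1/4<H<1/2$. For $0<\ve\le1$ we study the rough differential equation (RDE)
\begin{equation}\label{rde}
dY^\ve_t=\sigma(Y^\ve_t)\,\ve\,dW^H_t+\beta(\ve,Y^\ve_t)\,dt,\qquad Y^\ve_0=0,
\end{equation}
with $\sigma\in C_b^\infty(\R^n,\operatorname{Mat}(n,d))$ and $\beta\in C_b^\infty([0,1]\times\R^n,\R^n)$. The symbol $C_b^\infty$ means that the function and each of its derivatives are bounded. Let $Y^{\ve,1}$ be the first level path of the solution. Inahama \cite{ina13} expanded $\E[G(Y^{\ve,1})\exp(-F(Y^{\ve,1})/\ve^2)]$ to any order as $\ve\searrow0$. Our purpose is to give a simpler proof of his result, which is Theorem~\ref{main} below.

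For It\^o equations such expansions are due to Azencott \cite{az} and Ben Arous \cite{ba}. Rough path proofs in the Brownian case were given by Aida \cite{aida}, Inahama \cite{ina06} and Inahama--Kawabi \cite{ik}. The proof in \cite{ina13} belongs to this line. It shifts the measure to the minimizer of the action, applies the Taylor expansion of the It\^o map proved in \cite{ina10}, and then needs three estimates:
\begin{itemize}
\item[(a)] a large deviation bound, to discard the complement of a small ball around the minimizer;
\item[(b)] integrability of the exponential of the quadratic term, to a power greater than one;
\item[(c)] a Fernique-type bound, to absorb the cubic remainder by H\"older's inequality once the ball is small enough.
\end{itemize}
The longest part of \cite{ina13} is (b). There the Hessian is shown to be Hilbert--Schmidt and the quadratic term is identified in the second Wiener chaos. Yang, Xu and Pei \cite{yxp} follow the same route for mixed fBM.

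The closest work to ours is that of Friz, Gassiat and Pigato \cite[Section 8]{fgp} on stochastic volatility models. They deduce their version of (b) from a large deviation principle by scaling. See also Friz--Klose \cite{fk} for a full expansion for a singular SPDE, and \cite{er,bol} for earlier uses of tail bounds in Laplace's method on Banach spaces. Inserting the argument of \cite{fgp} into \cite{ina13} gives the simplest earlier proof that we know. It still consists of (a), (b), (c) and the Taylor expansion of \cite{ina10}.

We replace (a), (b) and (c) by one estimate. Consider the supremum of the shifted exponent over \emph{all} $\ve\in(0,\infty)$. It is a continuous function of the noise and the parameter, and it is homogeneous of degree two. The assumptions say that it is smaller than $\|h\|^2/2$ at each nonzero Cameron--Martin path $h$. By Borell's inequality it is therefore exponentially integrable, and the integrand can be expanded on the whole probability space at once. This use of the supremum is the point that we believe to be new. No large deviation principle and no spectral property of the Hessian is needed. Nor do we use \cite{ina10}: the required smoothness of the It\^o map follows in a few lines from Lyons' theorem.

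In Section~\ref{sec2} we state the theorem and explain the idea in one dimension. In Section~\ref{sec3} we list the standard results that we quote, as (R1)--(R2) and (G1)--(G4), and derive the smoothness and an integrability criterion from them. Section~\ref{sec4} treats the supremum of the exponent. The theorem is proved in Section~\ref{sec5}.

\section{Statement of main result}\label{sec2}

\subsection{Assumptions and main result}
All paths are continuous and defined on $[0,1]$. We write $C^{r\var}$ for the Banach space of paths of finite $r$-variation, with the norm $|y_0|$ plus the $r$-variation of $y$. A subscript $0$ indicates paths that start at $0$. Let $\mu$ be the law of fBM on $C_0([0,1],\R^d)$ and let $\cH$ be its Cameron--Martin space. Each $h\in\cH$ has finite $q$-variation for some $q<2$; see (G2) below. So the Young equation
\[
dy_t=\sigma(y_t)\,dh_t+\beta(0,y_t)\,dt,\qquad y_0=0,
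\]
has a unique solution, denoted by $\Psi(h)$.

Fix an integer $m\ge0$. The assumptions are those of \cite{ina13}.
\begin{itemize}
\item[(H1)] For some $p'>1/H$, the functions $F,G\colon C_0^{p'\var}(\R^n)\to\R$ are bounded and continuous.
\item[(H2)] The action $F_\Lambda(h)=F(\Psi(h))+\|h\|_\cH^2/2$ has exactly one minimizer $\gamma\in\cH$. Put $\phi^0=\Psi(\gamma)$.
\item[(H3)] On an open neighborhood $U$ of $\phi^0$ in $C_0^{p'\var}(\R^n)$, the Fr\'echet derivatives $\nabla^jF$ $(j\le m+3)$ and $\nabla^jG$ $(j\le m+1)$ exist and are bounded.
\item[(H4)] $\nabla^2(F\circ\Psi)(\gamma)\la h,h\ra>-\|h\|_\cH^2$ for every nonzero $h\in\cH$.
\end{itemize}
In \cite{ina13} the bounds in (H3) are imposed on the diagonal, which is equivalent by polarization.

For $e\in\R$ and a path $k$ of finite $q$-variation, $q<2$, consider the linear Young equation
\begin{equation}\label{lin}
du_t-\nabla\sigma(\phi^0_t)\la u_t,d\gamma_t\ra-\nabla_y\beta(0,\phi^0_t)\la u_t\ra\,dt
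=\sigma(\phi^0_t)\,dk_t+e\,\partial_\ve\beta(0,\phi^0_t)\,dt,\qquad u_0=0.
\end{equation}
Its solution is unique, and hence linear in $(e,k)$. Let $\theta^1$ be the solution for $(e,k)=(1,0)$, and set $c=\nabla F(\phi^0)\la\theta^1\ra$.

\begin{tm}[{\cite[Theorem 2.1]{ina13}}]\label{main}
Assume \textup{(H1)--(H4)}. There are real numbers $\alpha_0,\dots,\alpha_m$, whose values do not depend on $m$, such that as $\ve\searrow0$
\[
\E\bigl[G(Y^{\ve,1})\,e^{-F(Y^{\ve,1})/\ve^2}\bigr]
=e^{-F_\Lambda(\gamma)/\ve^2}\,e^{-c/\ve}\bigl(\alpha_0+\alpha_1\ve+\dots+\alpha_m\ve^m+O(\ve^{m+1})\bigr).
\]
Moreover, $\alpha_0$ is $G(\phi^0)$ times a positive number.
\end{tm}

\subsection{The idea in one dimension}
This subsection is only motivation. Let $w$ be a standard normal variable. Let $f$ be a bounded smooth function on $\R$ such that $f(x)+x^2/2$ has a unique, nondegenerate minimum at $0$. The quotient $(f(0)-f(x))/x^2$ extends continuously to $[-\infty,\infty]$. It is less than $1/2$ at $0$ by nondegeneracy, at $\pm\infty$ by boundedness, and elsewhere by uniqueness of the minimizer. Its maximum $\kappa$ is therefore less than $1/2$, and
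\[
\sup_{\ve>0}\frac{f(0)-f(\ve w)}{\ve^2}\le\kappa w^2 .
\]
So one integrable function, $e^{\kappa w^2}$, dominates the normalized integrand for every $\ve$.

For fBM the right-hand side is useless, since $\|w\|_\cH=\infty$ almost surely. The left-hand side, however, is still a continuous homogeneous function of the rough path. We shall see that it is enough to bound such a function on $\cH$.

\section{A review of fractional Brownian rough paths}\label{sec3}

In this section we collect what is needed about rough paths and fBM. Since $H+(H+1/2)>1$, we can fix $p$ and $q$ with
\[
1/H<p<\min\{p',[1/H]+1\},\qquad (H+1/2)^{-1}<q<2,\qquad 1/p+1/q>1.
\]
Then $C_0^{p\var}$ is continuously embedded in $C_0^{p'\var}$.

\subsection{Geometric rough paths, Lyons' continuity theorem and smoothness of It\^o maps}
The geometric rough path space $G\Omega_p(\R^d)$ is the closure of the lifts of bounded variation paths for the metric $\sum_{j=1}^{[p]}\|X^j-\tilde X^j\|_{p/j\var}$. For $a\in\R$ put
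\[
aX=(aX^1,\dots,a^{[p]}X^{[p]}),\qquad \xi(X)=\sum_{j=1}^{[p]}\|X^j\|_{p/j\var}^{1/j},
\]
so that $\xi(aX)=|a|\xi(X)$. We identify a path of finite $q$-variation with its lift by Young integrals. We quote two facts.

\begin{itemize}
\item[(R1)] (Young pairing and shift, \cite[Section 9.4]{fvbook}.) Pairing and addition of paths of finite $q$-variation extend to continuous maps
\begin{align*}
G\Omega_p(\R^d)\times C_0^{q\var}(\R^{d'})&\to G\Omega_p(\R^{d+d'}), &(X,k)&\mapsto (X,k),\\
G\Omega_p(\R^d)\times C_0^{q\var}(\R^{d})&\to G\Omega_p(\R^{d}), &(X,k)&\mapsto X+k,
\end{align*}
which are bounded on bounded sets. By density, $a(X+k)=aX+ak$.
\item[(R2)] (Lyons' theorem, \cite{ly,lq}, \cite[Chapter 10]{fvbook}.) Let $V\in C_b^\infty(\R^N,\operatorname{Mat}(N,d'))$. For $\eta\in\R^N$ and $Z\in G\Omega_p(\R^{d'})$, the RDE $dy=V(y)\,dZ$, $y_0=\eta$, has a unique solution. Its path $y(\eta,Z)\in C^{p\var}(\R^N)$ is Lipschitz in $(\eta,Z)$ on bounded sets. If $Z$ has finite $q$-variation, it is the unique solution in Young's sense.
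\end{itemize}

The next lemma is known; see \cite[Chapter 11]{fvbook}. We derive it from (R2) by Hadamard's classical device for ordinary differential equations.

\begin{lm}\label{smooth}
In the setting of \textup{(R2)}, let $v\in\R^N$ be a unit vector. The directional derivatives $\partial_v^jy(\eta,Z)$ with respect to $\eta$ exist in $C^{p\var}$ for all $j\ge0$. They are continuous in $(\eta,Z)$ and bounded on bounded sets. If $Z$ has finite $q$-variation, then $u=\partial_vy$ solves $du=\nabla V(y)\la u\ra\,dZ$, $u_0=v$.
\end{lm}

\begin{proof}
Fix $R>0$ and let $|\eta|<R$, $\xi(Z)<R$. For $0<|\delta|\le1$ put
\[
u^\delta=\delta^{-1}\bigl(y(\eta+\delta v,Z)-y(\eta,Z)\bigr).
\]
By (R2), $\sup_t|u_t^\delta|\le K$ for a constant $K=K(R)$. Choose a smooth compactly supported function $\chi(u,\delta)$ which equals $1$ when $|u|\le K$ and $|\delta|\le1$. The system
\begin{equation}\label{aug}
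dy=V(y)\,dZ,\qquad
du=\chi(u,\delta)\Bigl(\int_0^1\nabla V(y+s\delta u)\la u\ra\,ds\Bigr)dZ,\qquad d\delta=0
\end{equation}
has $C_b^\infty$ coefficients. Let $\hat u(\eta,\delta,Z)$ be the second component of its solution starting at $(\eta,v,\delta)$.

If $Z$ has bounded variation, then $(y(\eta,Z),u^\delta,\delta)$ solves \eqref{aug}, so $u^\delta=\hat u(\eta,\delta,Z)$. By continuity this identity holds for every $Z$ with $\xi(Z)<R$. Its right-hand side is continuous at $\delta=0$ by (R2). Hence $\partial_vy(\eta,Z)$ exists and equals $\hat u(\eta,0,Z)$. This path is bounded by $K$, so $\chi=1$ along it, which gives the last assertion.

We have shown that on any bounded set $\partial_vy$ is a component of the solution of another equation covered by (R2). So the assertions for order $j$, for all $N$, $V$ and $v$, imply those for order $j+1$. For $j=0$ they are (R2).
\end{proof}

Extend $\beta$ to an element of $C_b^\infty(\R\times\R^n,\R^n)$, as in \cite{see}. It is convenient to scale the parameter of $\beta$ together with the noise. On $\cZ=\R\times G\Omega_p(\R^d)$ we write, for $z=(e,X)$, $a\in\R$ and $k\in C_0^{q\var}(\R^d)$,
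\[
az=(ae,aX),\qquad |z|=|e|+\xi(X),\qquad z+k=(e,X+k).
\]
The sets $\{|z|\le r\}$ are bounded and form a neighborhood base at $0$. Let $\phi(z)\in C_0^{p\var}(\R^n)$ be the solution path of the shifted RDE
\[
dy_t=\sigma(y_t)\,d(X+\gamma)_t+\beta(e,y_t)\,dt,\qquad y_0=0.
\]
In particular $\phi(0)=\phi^0$, and $\phi(0,h)=\Psi(\gamma+h)$ for $h\in\cH$.

\begin{co}\label{ray}
For all $j\ge0$, the derivative $\partial_\tau^j\phi(\tau z)$ exists in $C_0^{p\var}$, is continuous in $(\tau,z)\in\R\times\cZ$, and is bounded on bounded sets. If $z=(e,k)$ with $k\in C_0^{q\var}$, then $\partial_\tau\phi(\tau z)|_{\tau=0}$ solves \eqref{lin}.
\end{co}

\begin{proof}
Consider the following system, driven by the Young pairing of $X$ with $t\mapsto(\gamma_t,t)$:
\[
dy=a\,\sigma(y)\,dX+\sigma(y)\,d\gamma+\beta(ab,y)\,dt,\qquad da=db=0,\qquad (y,a,b)_0=(0,\tau,e).
\]
Since $a$ and $b$ stay constant, a cutoff in $(a,b)$ makes the coefficients $C_b^\infty$ without changing the solutions for $(\tau,e)$ in a given bounded set. The $y$-component equals $\phi(\tau z)$. This is clear if $X$ has bounded variation, and follows in general from (R1) and (R2). Now apply Lemma~\ref{smooth} in the direction of $a$.
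\end{proof}

\subsection{Fractional Brownian rough paths}
Let $w(l)$ be the piecewise linear interpolation of a path $w$ at the points $i2^{-l}$. Let $\cK$ be the closed unit ball of $\cH$. For $k\in\cH$, let $\la k,w\ra$ be the corresponding element of the first Wiener chaos. It is centered Gaussian with variance $\|k\|_\cH^2$. A continuous linear functional on $C_0([0,1],\R^d)$ whose restriction to $\cH$ is $\la k,\cdot\ra_\cH$ equals $\la k,w\ra$ almost surely. We quote four facts.

\begin{itemize}
\item[(G1)] (Coutin--Qian \cite{cq}.) The Borel set $\Omega_0$ of those $w$ for which $w(l)$ converges in $G\Omega_p(\R^d)$ has full $\mu$-measure. The limit is by definition $W^H(w)$.
\item[(G2)] (Friz--Victoir \cite{fv}.) $\cH$ is compactly embedded in $C_0^{r\var}(\R^d)$ for $(H+1/2)^{-1}<r<2$.
\item[(G3)] (Cameron--Martin, \cite[Section 2.4]{bog}.) For $k\in\cH$ and bounded measurable $\Theta$,
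\[
\E[\Theta(w)]=\E\bigl[\Theta(w+k)\exp\bigl(-\la k,w\ra-\|k\|_\cH^2/2\bigr)\bigr].
\]
\item[(G4)] (Borell's inequality, \cite{bor}, \cite[Theorem 4.3]{led}.) If $B$ is a Borel set with $\mu(B)\ge1/2$, then for $r\ge0$ the inner measure of $B+r\cK$ is at least $1-e^{-r^2/2}$.
\end{itemize}

By (G2), $\cK$ is compact in $C_0^{q\var}$. Also $h(l)\to h$ in $C_0^{q\var}$ for $h\in\cH$, because $h$ has finite $r$-variation for some $r<q$. Put
\[
\bW=(1,W^H)\in\cZ.
\]
Letting $l\to\infty$ in $(w+h)(l)=w(l)+h(l)$ and using (R1), we obtain
\begin{equation}\label{shift}
w+h\in\Omega_0\quad\text{and}\quad \bW(w+h)=\bW(w)+h\qquad(w\in\Omega_0,\ h\in\cH).
\end{equation}

The following criterion of Fernique type is our only tail estimate. Its proof is the usual isoperimetric argument; see \cite{led} for Wiener chaos and Friz--Oberhauser \cite{fo} for rough path norms. What matters here is the exact threshold $1/2$.

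\begin{pr}\label{fern}
Let $M\colon\cZ\to[0,\infty)$ be continuous, with $M(az)=a^2M(z)$ for $a>0$. If $M(0,h)<1/2$ for all $h\in\cK$, then $\E[|\bW|^je^{M(\bW)}]<\infty$ for every $j\ge0$.
\end{pr}

\begin{proof}
Since $\cK$ is compact, $M(z)+\nu|z|^2$ satisfies the same hypotheses for small $\nu>0$. So it suffices to treat $j=0$.

The map $(z,h)\mapsto M(z+h)$ is continuous on $\cZ\times\cK$, and it is less than $1/2$ on the compact set $\{0\}\times\cK$. Hence there are $\kappa\in(0,1/2)$ and $\delta>0$ such that
\[
M(z+h)\le\kappa\qquad(|z|\le\delta,\ h\in\cK).
\]
Choose $b$ so large that $B=\{w\in\Omega_0:|\bW(w)|\le b\}$ has measure at least $1/2$. For $r\ge b/\delta$, $w\in B$ and $h\in\cK$, \eqref{shift} gives
\[
M\bigl(\bW(w+rh)\bigr)=r^2M\bigl(r^{-1}\bW(w)+h\bigr)\le\kappa r^2.
\]
By (G4), $\mu(M(\bW)>\kappa r^2)\le e^{-r^2/2}$ for these $r$. Since $\kappa<1/2$, the function $e^{M(\bW)}$ is integrable.
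\end{proof}

\section{The supremum of the exponent}\label{sec4}

In this section we construct the function $M$ to which Proposition~\ref{fern} will be applied. For $z\in\cZ$ and $\tau\in\R$, put
\[
f_z(\tau)=F(\phi(\tau z)),\qquad g_z(\tau)=G(\phi(\tau z)).
\]
These functions are bounded, and continuous in $(\tau,z)$. Choose $\rho>0$ such that $\phi(z)\in U$ whenever $|z|\le\rho$. From now on, $C$ denotes constants that do not depend on $z$, $\tau$ or $\ve$.

On the set $\{(\tau,z):|\tau z|\le\rho\}$ we have
\begin{equation}\label{der}
|f_z^{(j)}(\tau)|\le C|z|^j\quad(1\le j\le m+3),\qquad
|g_z^{(j)}(\tau)|\le C|z|^j\quad(1\le j\le m+1).
\end{equation}
Indeed, for $|z|=1$ this follows from Corollary~\ref{ray}, (H3) and the chain rule. The general case follows from $f_{az}(\tau)=f_z(a\tau)$ and $g_{az}(\tau)=g_z(a\tau)$. On the same set, $f_z'(\tau)$ and $f_z''(\tau)$ are continuous in $(\tau,z)$, because $\nabla F$ and $\nabla^2F$ are continuous on $U$.

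\subsection{The first order term}
Put $L(z)=f_z'(0)$. This function is continuous on $\cZ$ and satisfies $L(az)=aL(z)$. We identify it by approximation; a similar step appears in \cite[Section 8]{fgp}.

\begin{lm}\label{first}
We have $L(0,h)=-\la\gamma,h\ra_\cH$ for $h\in\cH$, and $L(\bW)=c-\la\gamma,w\ra$ almost surely.
\end{lm}

\begin{proof}
The function $F_\Lambda(\gamma+\tau h)=f_{(0,h)}(\tau)+\|\gamma+\tau h\|_\cH^2/2$ of $\tau$ is minimal at $\tau=0$. Differentiating gives the first identity.

By Corollary~\ref{ray} and \eqref{lin}, for $k\in C_0^{q\var}$ we have $L(1,k)=c+L(0,k)$, and $L(0,k)$ is linear in $k$. So $L(0,w(l))$ is a linear combination of finitely many coordinates $w^i_t$. It therefore equals $\la k_l,w\ra$ almost surely, where $k_l\in\cH$ is determined by
\[
\la k_l,h\ra_\cH=L(0,h(l))\qquad(h\in\cH).
\]
By (G1) and the continuity of $L$, we have $\la k_l,w\ra\to L(\bW)-c$ almost surely. For jointly Gaussian variables this implies convergence in $L^2$. Hence $k_l$ converges to some $k$ in $\cH$, and $L(\bW)-c=\la k,w\ra$ almost surely. Finally, for every $h\in\cH$,
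\[
\la k,h\ra_\cH=\lim_{l\to\infty}L(0,h(l))=L(0,h)=-\la\gamma,h\ra_\cH,
\]
so $k=-\gamma$.
\end{proof}

\subsection{Integrability of the supremum}
For $z\in\cZ$ define
\begin{equation}\label{S}
S(\tau,z)=-\frac{f_z(\tau)-f_z(0)-\tau L(z)}{\tau^2}\qquad(0<\tau<\infty).
\end{equation}
At the endpoints put $S(0,z)=-f_z''(0)/2$ and $S(\infty,z)=0$. By Taylor's formula,
\begin{equation}\label{Sint}
S(\tau,z)=-\int_0^1(1-s)f_z''(s\tau)\,ds\qquad\text{if }\tau|z|\le\rho.
\end{equation}
Set
\[
M(z)=\sup_{0\le\tau\le\infty}S(\tau,z)\ \ge0.
\]

\begin{pr}\label{key}
$\E[|\bW|^je^{M(\bW)}]<\infty$ for every $j\ge0$.
\end{pr}

\begin{proof}
We check the hypotheses of Proposition~\ref{fern}. The function $S$ is continuous on $[0,\infty]\times\cZ$. For $0<\tau<\infty$ this is clear. At $\tau=0$ it follows from \eqref{Sint}. At $\tau=\infty$ it follows from
\[
|S(\tau,z)|\le2\|F\|_\infty\tau^{-2}+|L(z)|\tau^{-1}.
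\]
Since $[0,\infty]$ is compact, the supremum is attained, and $M$ is finite and continuous. For $a>0$ we have $S(\tau,az)=a^2S(a\tau,z)$, and so $M(az)=a^2M(z)$. In particular $M(0)=0$.

Let $h\in\cH$ be nonzero. Then, using Lemma~\ref{first} in the middle case,
\[
\frac12\|h\|_\cH^2-S(\tau,(0,h))=
\begin{cases}
\frac12\bigl(\|h\|_\cH^2+\nabla^2(F\circ\Psi)(\gamma)\la h,h\ra\bigr),&\tau=0,\\[3pt]
\tau^{-2}\bigl(F_\Lambda(\gamma+\tau h)-F_\Lambda(\gamma)\bigr),&0<\tau<\infty,\\[3pt]
\frac12\|h\|_\cH^2,&\tau=\infty.
\end{cases}
\]
The first expression is positive by (H4), the second by (H2), and the third because $h\ne0$. As the supremum is attained, $M(0,h)<\|h\|_\cH^2/2$. Thus $M(0,h)<1/2$ for all $h\in\cK$.
\end{proof}

\section{Proof of Laplace approximation}\label{sec5}

In this section we prove Theorem~\ref{main}. For $0\le\tau<\infty$ put
\[
J_z(\tau)=g_z(\tau)\,e^{S(\tau,z)}.
\]

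\subsection{The Cameron--Martin shift}
Let $0<\ve\le1$. By \eqref{shift}, replacing $w$ by $w+\gamma/\ve$ turns $Y^{\ve,1}$ into $\phi(\ve\bW)$. So (G3) and Lemma~\ref{first} give
\begin{equation}\label{cm}
\begin{aligned}
\E\bigl[G(Y^{\ve,1})e^{-F(Y^{\ve,1})/\ve^2}\bigr]
&=\E\Bigl[g_\bW(\ve)\exp\Bigl(-\frac{f_\bW(\ve)}{\ve^2}+\frac{L(\bW)-c}{\ve}-\frac{\|\gamma\|_\cH^2}{2\ve^2}\Bigr)\Bigr]\\
&=e^{-F_\Lambda(\gamma)/\ve^2}\,e^{-c/\ve}\,\E[J_\bW(\ve)].
\end{aligned}
\end{equation}
It remains to expand $\E[J_\bW(\ve)]$.

\subsection{Asymptotic expansion up to any order}
Let $|z|\ge1$. On the interval $0\le\tau\le\rho/|z|$, the bounds \eqref{der} allow us to differentiate \eqref{Sint} $m+1$ times under the integral sign. For $1\le i\le m+1$ we obtain
\[
|\partial_\tau^iS(\tau,z)|\le C|z|^{i+2}\le C|z|^{3i},\qquad |g_z^{(i)}(\tau)|\le C|z|^{3i}.
\]
Since $G$ is bounded and $S\le M$, the product and chain rules give, on the same interval,
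\begin{equation}\label{Jder}
|J_z^{(j)}(\tau)|\le C|z|^{3j}e^{M(z)}\qquad(0\le j\le m+1).
\end{equation}
We claim that for \emph{every} $\ve>0$,
\begin{equation}\label{taylor}
\Bigl|J_z(\ve)-\sum_{j=0}^m\frac{J_z^{(j)}(0)}{j!}\,\ve^j\Bigr|\le C\bigl(\ve|z|^3\bigr)^{m+1}e^{M(z)}.
\end{equation}
If $\ve|z|\le\rho$, this is Taylor's formula with Lagrange's remainder and \eqref{Jder}. If $\ve|z|>\rho$, then $\ve|z|^3>\rho$, and each term on the left obeys the bound separately. Indeed, $|J_z(\ve)|\le\|G\|_\infty e^{M(z)}$, and the $j$th term of the sum is at most $C(\ve|z|^3)^je^{M(z)}$ in absolute value. This proves \eqref{taylor}.

Now take $z=\bW$, which satisfies $|\bW|\ge1$. The variables $J_\bW^{(j)}(0)$ are measurable, being limits of difference quotients. They are integrable by \eqref{Jder} and Proposition~\ref{key}. Define
\[
\alpha_j=\frac1{j!}\,\E\bigl[J_\bW^{(j)}(0)\bigr].
\]
This definition does not involve $m$. Taking expectations in \eqref{taylor}, we get
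\[
\Bigl|\E[J_\bW(\ve)]-\sum_{j=0}^m\alpha_j\ve^j\Bigr|
\le C\ve^{m+1}\,\E\bigl[|\bW|^{3m+3}e^{M(\bW)}\bigr],
\]
and the last expectation is finite by Proposition~\ref{key}. Together with \eqref{cm}, this is the asserted expansion. Finally $\alpha_0=G(\phi^0)\,\E[e^{S(0,\bW)}]$, and this expectation is positive. Theorem~\ref{main} is proved.\qed

\begin{re}
Put $\phi^j=(j!)^{-1}\partial_\ve^j\phi(\ve\bW)|_{\ve=0}$. The chain rule gives
\[
\alpha_0=G(\phi^0)\,\E\Bigl[\exp\Bigl(-\nabla F(\phi^0)\la\phi^2\ra-\tfrac12\nabla^2F(\phi^0)\la\phi^1,\phi^1\ra\Bigr)\Bigr],
\]
in agreement with \cite[Section 6.2]{ina13}. The Hilbert--Schmidt property of the Hessian and the determinant formula in \cite[Sections 4 and 5]{ina13} are additional information. They are not part of Theorem~\ref{main}, and we do not reprove them.
\end{re}

\end{document}
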